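# Optimal Growth of SNR with Constant-Modulus Spreading Sequences for CDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $K$ constant-modulus spreading sequences of length $N\ge K$ whose SNR in asynchronous CDMA is at least $(N/K)^{3/2}/\sqrt{17}$, and prove that this is optimal up to a logarithmic factor. The exponent is $1/2$ for Gold and chaotic sequences and $1$ for Weyl sequences. We also reach the exponent $1$ with binary sequences, and find the exact limit of the optimal chip-asynchronous SNR at loads $K/N\ge1.49$.

## 1. Introduction

Sequences generated by dynamical systems have long been studied as replacements for Gold sequences. Chaotic maps raise the SNR by a bounded factor [1–3], and the rotations behind Weyl sequences raise it further [4]. Here we determine how fast the SNR can grow with $N/K$ when every chip has modulus one.

## 2. Model and Theory

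**Model.** There are $K\ge2$ users. User $k$ has chips $a_k(0),\dots,a_k(N-1)$ of modulus one, and $a_k(n)=0$ for other $n$. Gold and Weyl sequences meet this constraint. Without it, users could be separated by amplitude tapering.

Write $e(x)=e^{2\pi ix}$, let $\|x\|$ be the distance to the nearest integer, and let $\|\cdot\|_2$ be the normalized $L^2$ norm on the unit circle. Integrals without limits run over $[0,1]$. Put

$$A_k(z)=\sum_na_k(n)z^n,\quad p_k(x)=|A_k(e(x))|^2,\quad S=\sum_kp_k,\quad C_{jk}(l)=\sum_na_j(n+l)\overline{a_k(n)}.$$

Suppose the delays are uniformly random whole numbers of chips and the data signs are independent. Correlator $k$ receives a signal of amplitude $N$, and user $j$ adds $\pm C_{jk}(l)\pm C_{jk}(l-N)$. The interference power is therefore $J_k/N$ and the mean SNR is $R$, where

$$J_k=\sum_{j\ne k}\sum_l|C_{jk}(l)|^2=\sum_{j\ne k}\int p_jp_k,\qquad R=\sqrt{\frac{N^3}{\langle J\rangle}}.\tag{1}$$

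The brackets average over users and over any random initial values. As in [1], thermal noise is ignored. The Chebyshev sequences of [1], scaled to unit power, have $\langle J\rangle=(K-1)N^2$, which recovers the SNR found there.

For continuous delays and rectangular chips, Pursley's formula [5] reads

$$\tilde J_k=\sum_{j\ne k}\int w\,p_jp_k,\qquad w(x)=2+\cos2\pi x,\qquad \tilde R=\sqrt{\frac{6N^3}{\langle\tilde J\rangle}}.\tag{2}$$

Since $1\le w\le3$, we have $\sqrt2R\le\tilde R\le\sqrt6R$. Every bound on $R$ thus carries over to $\tilde R$. We write $R_{\rm opt}$ and $\tilde R_{\rm opt}$ for the maxima over all constant-modulus families.

**Tones.** Let $g(x)=\sum_{|l|<N}(N-|l|)^2e(lx)$. It is nonnegative, being a convolution of Fejér kernels. Taking second differences of its coefficients gives

$$g(x)=\frac{N-\frac12\sin(2\pi Nx)\cot\pi x}{\sin^2\pi x}\le\frac{2N}{\sin^2\pi x}.\tag{3}$$

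The Weyl sequences $a_k(n)=e(kn/K)$ have $J_k=\sum_{d=1}^{K-1}g(d/K)$. Since $\sum_{d=1}^{K-1}\sin^{-2}(\pi d/K)=(K^2-1)/3$,

$$J_k\le\tfrac23N(K^2-1),\qquad\text{and}\quad J_k=\tfrac13N(K^2-1)\ \text{ if }K\mid N.\tag{4}$$

**Tones with corrected edges.** We remove the growth with $N$ in (4) by changing the phases of the first and last $2K$ chips. Let $N\ge6K$. For $0\le r<K$ put

$$x_r=\frac{r+1/2}{K},\qquad \psi_r=\arccos\frac{1+x_r}{2}\in(0,\pi/3),$$

$$u(r)=e^{i\psi_r},\qquad u(r+K)=e^{-i\psi_r},\qquad u(n)=1\quad(n\ge2K).$$

Then $u(r)+u(r+K)=1+x_r$. This combines two known devices: outphasing [6], which writes an amplitude as a sum of two unit phasors, and the linear ramp of Nyquist windowing [7]. Our sequences are

$$a_k(n)=e(kn/K)\,v(n),\qquad v(n)=\begin{cases}u(n),&0\le n<N-2K,\\ \overline{u(N-1-n)},&N-2K\le n<N.\end{cases}\tag{5}$$

Let $V(z)=\sum_nv(n)z^n$ and $U(z)=\sum_{n<2K}u(n)z^n+z^{2K}/(1-z)$. On the unit circle, away from $z=1$,

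$$V(z)=U(z)+z^{N-1}\overline{U(z)}.$$

Let $\zeta$ range over the $K$th roots of unity other than $1$. Then $J_k=\sum_\zeta\|V(z)V(\zeta z)\|_2^2$ for every $k$. The ramp was chosen so that

$$U(\zeta)=\sum_{r=0}^{K-1}(1+x_r)\zeta^r+\frac1{1-\zeta}=\frac1{\zeta-1}+\frac1{1-\zeta}=0.$$

Hence

$$D_1(z)=\frac{(1-z)U(z)}{1-\zeta z},\qquad D_2(z)=\frac{(1-\zeta z)U(\zeta z)}{1-z}$$

are polynomials of degree less than $2K$. Put $H_\zeta(z)=U(z)U(\zeta z)=D_1D_2$. On the circle $U(z)\overline{U(\zeta z)}=\zeta D_1\overline{D_2}$, so

$$V(z)V(\zeta z)=H_\zeta+z^{N-1}\big(\zeta^ND_1\overline{D_2}+\bar\zeta\,\overline{D_1}D_2\big)+\zeta^{N-1}z^{2N-2}\,\overline{H_\zeta}.$$

The three terms have exponents in the disjoint ranges $[0,4K-2]$, $[N-2K,N+2K-2]$ and $[2N-4K,2N-2]$. The middle term has modulus at most $2|H_\zeta|$. Therefore

$$J_k\le6\sum_\zeta\|H_\zeta\|_2^2.\tag{6}$$

Since $V=z^{N-1}\overline V$, the same ranges show that $C_{jk}(l)=0$ whenever $j\ne k$ and $2K\le|l|\le N-4K$.

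The coefficient of $z^m$ in $H_\zeta$ is $\sum_{r=0}^{K-1}F_m(r)\zeta^r$, where $F_m(r)$ is the sum of $u(n)u(m-n)$ over $0\le n\le m$ with $n\equiv r\pmod K$. Subtracting a constant from $F_m$ does not change this coefficient. With $\gamma_m=(m+1)/K-1$, Parseval's identity on $\mathbb Z/K\mathbb Z$ gives

$$\sum_\zeta\|H_\zeta\|_2^2\le K\sum_{m\ge0}\sum_{r=0}^{K-1}|F_m(r)-\gamma_m|^2.\tag{7}$$

Write $m=r+t+MK$ with $0\le t<K$. Here $M\ge-1$, and $M=-1$ occurs only when $r+t\ge K$. Abbreviate $x=x_r$, $y=x_t$, $\psi=\psi_r$, $\psi'=\psi_t$ and $b=1-x-y$. Then

$$F_m(r)=\sum_{q=0}^Mu(r+qK)\,u(t+(M-q)K),\qquad\gamma_m=M-b.$$

Over the $K^2$ pairs $(r,t)$, the mean of $b$ is $0$ and the mean of $b^2$ is at most $1/6$. For each $M$ we bound $K^{-2}\sum_{r,t}|F_m(r)-\gamma_m|^2$.

- **$M=-1$.** The difference is $2-x-y$. The squares of side $1/K$ centred at the points $(x,y)$ lie in the triangle $x+y\ge1$ of the unit square. By convexity, the contribution is at most the integral of $(2-x-y)^2$ over that triangle, which is $1/4$.
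- **$M=0$.** The difference is $e^{i(\psi+\psi')}+b$, with squared modulus $1+b^2+2b\cos(\psi+\psi')$. The cosine increases in $x$ and in $y$, so the last term has nonpositive mean by Chebyshev's sum inequality. The contribution is at most $7/6$.
- **$M=1$.** The difference is $2\cos(\psi-\psi')-x-y$. It lies in $[0,1+b]$, because $2\cos(\psi-\psi')\ge(1+x)(1+y)/2\ge x+y$. The contribution is at most $7/6$.
- **$M=2$.** The difference is $(1-e^{-i\psi})(1-e^{-i\psi'})$, with squared modulus $(1-x)(1-y)$. The contribution is $1/4$.
- **$M\ge3$.** Here $F_m(r)=(1+x)+(1+y)+(M-3)=\gamma_m$, so there is no contribution.

The bounds add up to $17/6$, so (6) and (7) give $J_k\le17K^3$. For $K\le N<6K$, the Weyl sequences already satisfy this by (4). We have proved the following.

**Theorem 1.** *For all $2\le K\le N$ there is an explicit constant-modulus family with $J_k\le17K^3$ for every user. Its SNR satisfies*

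$$R_{\rm edge}\ge\frac1{\sqrt{17}}\Big(\frac NK\Big)^{3/2}.\tag{8}$$

**An upper bound for all families.** Take any constant-modulus family with $2\le K\le N$. Partition $[0,1)$ into measurable sets $E_k$ such that $p_k=\max_jp_j$ on $E_k$. Let $\varepsilon_k$ be the measure of $E_k$, and let $\eta_k$ be the integral of $p_k$ over its complement.

With $B=S-\max_jp_j$ we have $\sum_kp_k(S-p_k)\ge SB\ge B^2$ and $\int B=\sum_k\eta_k$. Thus

$$\sum_kJ_k\ge\Big(\sum_k\eta_k\Big)^2.\tag{9}$$

To bound $\eta_k$ we use an outer function, as in Szegő's prediction theory. Let $\lambda=2\ln(12N/K)$. By [8, Theorem 17.16] there is a bounded analytic function $h$ on the disc with $h(0)=e^{-\lambda\varepsilon_k/2}$, whose boundary values satisfy $|h|^2=e^{-\lambda}$ almost everywhere on $E_k$ and $|h|=1$ almost everywhere else. It obeys

$$\|A_kh\|_2^2\le\eta_k+Ne^{-\lambda},\qquad\|1-h\|_2^2\le2-2h(0)\le\lambda\varepsilon_k.$$

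For $1\le n\le N$, the coefficient of $z^{n-1}$ in $A_k(1-h)$ involves only $n$ chips. By Cauchy–Schwarz, its modulus is at most $\sqrt{n\lambda\varepsilon_k}$. The corresponding coefficient of $A_k$ has modulus one, so

$$\eta_k+Ne^{-\lambda}\ge\sum_{n=1}^N\varphi(n\lambda\varepsilon_k),\qquad\varphi(t)=\max(0,1-\sqrt t)^2.$$

The function $\varphi$ is convex and nonincreasing, vanishes for $t\ge1$, and has integral $1/6$. Also $\sum_k\varepsilon_k=1$, $N\lambda/K\ge1$, and $Ne^{-\lambda}=(K/12)e^{-\lambda/2}\le K/(12\lambda)$. Jensen's inequality now gives

$$\frac1K\sum_k\eta_k\ge\sum_{n\ge1}\varphi\Big(\frac{n\lambda}K\Big)-\frac K{12\lambda}\ge\frac K{12\lambda}-1.$$

If $K\ge24\lambda$, then (9) yields $\sum_kJ_k\ge K^4/(24\lambda)^2$. If $K<24\lambda$, the same bound holds because $|C_{jk}(\pm(N-1))|=1$ gives $\sum_kJ_k\ge2K(K-1)\ge K^2$. Combining this with (8), we obtain the main result.

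**Theorem 2.** *For all $2\le K\le N$,*

$$\frac1{\sqrt{17}}\Big(\frac NK\Big)^{3/2}\le R_{\rm opt}\le48\Big(\frac NK\Big)^{3/2}\ln\frac{12N}K.\tag{10}$$

**Binary sequences.** Let $2\le K\le N$, and let $P$ be the power of two with $K\le P<2K$. Give user $k\in\{0,\dots,K-1\}$ the ergodic rotation

$$X^{(k)}_{n+1}=X^{(k)}_n+\theta_k\pmod1,\qquad\theta_k=\frac{k+1/\sqrt2}{P}.$$

Set $a_k(n)=1$ if $X_n^{(k)}\in[0,1/2)$ and $a_k(n)=-1$ otherwise. As in [1], the initial values are drawn independently from the invariant measure, which here is uniform. Then $\mathbb E\,C_{kk}(l)=(N-|l|)\Lambda(l\theta_k)$ for $|l|<N$, where

$$\Lambda(x)=1-4\|x\|=\sum_{q\text{ odd}}c_qe(qx),\qquad c_q=\frac4{\pi^2q^2}.$$

Using $\int p_jp_k=\sum_lC_{jj}(l)C_{kk}(l)$ and independence, we get

$$\mathbb EJ_k=\sum_{j\ne k}\ \sum_{q,q'\text{ odd}}c_qc_{q'}\,g\Big(\frac{qk-q'j+m\sqrt2}{P}\Big),\qquad m=\frac{q-q'}2.\tag{11}$$

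The total weight $\sum c_qc_{q'}$ for a given $m$ is a Fourier coefficient of $\Lambda^2$. It equals $1/3$ for $m=0$ and $2/(\pi^2m^2)$ otherwise.

Since $q'$ is odd, the integers $qk-q'j$ are distinct modulo $P$ as $j$ varies. For $m=0$ they are also nonzero modulo $P$, so by (3) the sum over $j$ is at most $2NP^2/3$. For $m\ne0$ the sum over $j$ is at most $G(m\sqrt2)$, where

$$G(y)=\sum_{t=0}^{P-1}g\Big(\frac{t+y}P\Big)=P\sum_{P\mid l,\ |l|<N}(N-|l|)^2e(ly/P).$$

The second expression is at most $PN^2+2N^3/3\le3N^3$. By (3) and the identity $\sum_t\sin^{-2}(\pi(t+y)/P)=P^2\sin^{-2}\pi y$, the first is at most $NP^2/(2\|y\|^2)$. With $\sigma=\sqrt6N/P>1$, this gives

$$\mathbb EJ_k\le NP^2\Big[\frac29+\frac2{\pi^2}\sum_{m\ge1}\frac{\min(\sigma^2,\|m\sqrt2\|^{-2})}{m^2}\Big].$$

If $n$ is the integer nearest to $m\sqrt2$, then $|2m^2-n^2|\ge1$ and $m\sqrt2+n\le3m$. Hence $\|m\sqrt2\|\ge1/(3m)$. For $M\le m<2M$, the points $m\sqrt2$ modulo $1$ are therefore at least $1/(3M)$ apart and at least $1/(6M)$ from zero. This block of the series contributes at most

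$$\frac2{M^2}\sum_{s\ge0}\min\Big(\sigma^2,\frac{36M^2}{(2s+1)^2}\Big)\le\min\Big(9\pi^2,\frac{24\sigma}M\Big).$$

Summing over $M=1,2,4,\dots$ bounds the series by $9\pi^2(1+\log_2\sigma)+48$. Thus

$$\mathbb EJ_k\le NP^2(28+18\log_2\sigma)\le72NK^2\log_2(8N/K).$$

In the other direction, any binary family has $C_{jk}(l)\equiv N-|l|\pmod2$ for $|l|<N$. Exactly $N$ of these values are odd, so $J_k\ge(K-1)N$.

**Theorem 3.** *For $2\le K\le N$, the binary rotation sequences satisfy the first inequality below in the ensemble average, and hence for some initial values. Every binary family satisfies the second.*

$$R_{\rm rot}\ge\frac{N/K}{9\sqrt{\log_2(8N/K)}},\qquad R_{\rm binary}\le\frac N{\sqrt{K-1}}.\tag{12}$$

**High load.** We now let $K/N\to\beta$ and compute $\tilde R_{\rm opt}$. We need two inequalities for a single sequence.

First, let $f$ be supported on $\{0,\dots,L-1\}$ with $|f|\le1$, energy $Y$ and autocorrelation $C$. We claim that

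$$\sum_l|C(l)|^2\le\tfrac23L^2Y+\tfrac13L.\tag{13}$$

For $|l|<L$, let $Y_l$ be the sum of $|f(n)|^2$ over those $n$ for which both $n$ and $n+l$ lie in $[0,L)$. Then $|C(l)|^2\le Y_lY_{-l}$, $Y_l\le Y$ and $\sum_lY_l=LY$. This proves (13) when $Y\le2L/3$.

Otherwise put $D=L-Y<L/3$ and $D_l=L-|l|-Y_l$, which is the corresponding sum of $1-|f(n)|^2$. We have $0\le D_l\le D$ and $\sum_lD_l=LD$. Also $\sum_l(L-|l|)D_l\ge DL^2/2$, because $\sum_{l=-n}^{L-1-n}(L-|l|)\ge L^2/2$ for each $n$. Thus

$$\sum_lY_lY_{-l}\le\tfrac13(2L^3+L)-DL^2+LD^2\le\tfrac23L^2Y+\tfrac13L.$$

Second, we claim that the spectrum $p$ of any constant-modulus sequence $a$ satisfies

$$\int wp^2\le\tfrac23N^2\int wp+O(N^{11/4}),\tag{14}$$

with an absolute implied constant. This is clear if $\max p\le2N^2/3$. Otherwise, modulate $a$ so that the maximum is at $0$, and translate $w$ accordingly. Subtracting the mean from $a$ then leaves energy less than $N/3$. Hence

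$$\sqrt{p(x)}\le\frac N{\sqrt3}+\frac1{2\|x\|}.$$

Let $M=\lfloor\sqrt N\rfloor$ and $F(x)=\big(\sin\pi Mx/(M\sin\pi x)\big)^2\in[0,1]$. For $\|x\|\ge N^{-3/4}$ we have $p\le N^2/3+O(N^{7/4})$. For other $x$ we have $1-F=O(N^{-1/2})$ and $p\le N^2$. In both cases

$$(1-F^2)p\le2(1-F)p\le\tfrac23N^2(1-F)+O(N^{7/4}).$$

Multiplying by $wp$ and integrating gives

$$\int w(1-F^2)p^2\le\tfrac23N^2\int w(1-F)p+O(N^{11/4}).\tag{15}$$

The $M$-term moving average of $a$ is bounded by one, has length $N+M-1$, and has spectrum $Fp$. By (13), $\int F^2p^2\le\frac23N^2\int Fp+O(N^{5/2})$. Since $|w(x)-w(0)|F(x)=O(1/M)$, the weight $w$ may be inserted on both sides at a cost of $O(N^{5/2})$. Adding the result to (15) proves (14).

We have $\int w=2$, $\int1/w=1/\sqrt3$ and $\int S=KN$. By (14) and Cauchy–Schwarz, every constant-modulus family satisfies

$$\begin{aligned}\sum_k\tilde J_k=\int wS^2-\sum_k\int wp_k^2&\ge\int w\Big(S-\frac{N^2}3\Big)^2-\frac29N^4-O(KN^{11/4})\\&\ge\sqrt3\Big(KN-\frac{N^2}3\Big)^2-\frac29N^4-O(KN^{11/4}).\end{aligned}\tag{16}$$

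To attain this, assume $\beta>(1+2\sqrt3)/3$ and define a probability density $\rho$ by

$$\beta\rho(x)=\frac13+\frac{\sqrt3\,(\beta-1/3)}{w(x)}.$$

The assumption says exactly that $\beta\min\rho>1$. Put $\Phi(x)=\int_0^x\rho$, $\nu_k=\Phi^{-1}(k/K)$ and $a_k(n)=e(-n\nu_k)$. Expanding $t\mapsto e(l\Phi^{-1}(t))$ in a Fourier series gives

$$\sum_ke(l\nu_k)=K\sum_{m\in\mathbb Z}\int e\big(lx-mK\Phi(x)\big)\rho(x)\,dx.$$

For $m\ne0$, $|l|<N$ and large $N$, the derivative of the phase has modulus at least a constant times $|m|K$. Its next two derivatives are $O(|m|K)$. Two integrations by parts bound the integral by $O(m^{-2}K^{-2})$, so

$$\sum_ke(l\nu_k)=K\int e(lx)\rho(x)\,dx+O(1/K).$$

Thus $S/(KN)$ differs from the Fejér mean of $\rho$ by $o(1)$ in $L^2$, and $S/N^2\to\beta\rho$ in $L^2$. Because $w(\beta\rho-1/3)$ is constant, the second inequality in (16) is asymptotically an equality. So is the first, since a tone has $\int wp_k^2=\frac23N^3w(\nu_k)+O(N)$ and $\int wp_k=Nw(\nu_k)+O(1)$. Dividing by $6KN^3$ gives the last result.

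**Theorem 4.** *If $N\to\infty$ and $K/N\to\beta>(1+2\sqrt3)/3=1.488\ldots$, then*

$$\tilde R_{\rm opt}^{-2}\longrightarrow\frac{\sqrt3\,(3\beta-1)^2-2}{54\beta}.\tag{17}$$

**Comparison with earlier sequences.** Umeno and Kitayama [1] obtained $R_{\rm chaos}=\sqrt{N/(K-1)}$, slightly above the Gold value $\sqrt{N^3/((K-1)(N^2+N-1))}$. Mazzini, Rovatti and Setti [2] optimized the autocorrelation of a common ensemble; see also [3]. Their optimum corresponds to the bound $\tilde R^{-2}\ge\sqrt3(K-1)/(6N)$. This bound holds whenever users are drawn independently from one ensemble, since $\int w(\mathbb Ep)^2\ge\sqrt3N^2$. Our families avoid it by giving the users different spectra.

The closest earlier work is that of Tsuda and Umeno [4]. They showed that equally spaced tones, which extend a family of Sarwate [9], minimize a bound on the cross-correlation among tones. By (4), these have $R_{\rm Weyl}=\sqrt3N/\sqrt{K^2-1}$ when $K\mid N$. Tsuda [10] minimized $\langle\tilde J\rangle$ numerically under an energy constraint alone. Boothby and Katz [11] gave binary pairs whose normalized mean-square cross-correlation tends to zero. We know of no earlier constant-modulus family with $J_k$ bounded independently of $N$.

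From (8) and (12), with $K\mid N$ in the second inequality,

$$\frac{R_{\rm edge}}{R_{\rm chaos}}\ge\frac N{6K},\qquad\frac{R_{\rm edge}}{R_{\rm Weyl}}\ge\sqrt{\frac N{68K}},\qquad\frac{R_{\rm edge}}{R_{\rm binary}}\ge\frac{\sqrt N}{6K},$$

$$\lim_{N/K\to\infty}\frac{R_{\rm rot}}{R_{\rm chaos}}=\infty.$$

Thus binary sequences can beat both Gold and chaotic sequences by an unbounded factor. When $K=o(\sqrt N)$, the sequences (5) in turn beat every binary family by an unbounded factor.

At high load, the limit of $\tilde R^{-2}$ is $\sqrt3\beta/6$ for the optimal ensemble of [2]. For Weyl sequences it is $(2(3\beta-1)^2-2)/(54\beta)$, by the calculation above with $\rho=1$. Both strictly exceed (17).

These gains cost autocorrelation, and this is unavoidable. The Sarwate-type inequality $\sum_kJ_k\ge K^2N^2-\sum_k\int p_k^2$ (cf. [9]) shows that, for large $K$, improving $R_{\rm chaos}$ by any fixed factor requires mean autocorrelation energy at least of order $KN^2$. Code acquisition and multipath are therefore harder, and (1) and (2) measure neither.

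Frequency spreading can be restored with a chaotic inner code. Take the family of Theorem 1 at length $N/Q\ge K$. Replace each chip by its product with the common block $(\xi^{2^q})_{0\le q<Q}$, where $\xi$ is uniform on the unit circle. The real parts of this block form a Chebyshev orbit. Each mean spectrum now repeats $Q$ times across the band. Since $\mathbb E|\sum_q\xi^{2^q}z^q|^4=2Q^2-Q$ for $|z|=1$, we still have $R\ge(N/K)^{3/2}/(6Q)$.

## 3. Conclusion

The optimal SNR of constant-modulus sequences in asynchronous CDMA grows with exponent $3/2$ in $N/K$, and tones with corrected edges attain this exponent. The logarithmic gap in (10), the optimal order for binary sequences, and the exact optimum at loads below $1.488$ remain open.
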